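\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{hypo}{Hypothesis}
\newtheorem{lemma}{Lemma}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Ac{\mathcal{A}}
\def\Ic{\mathcal{I}}
\def\Gcc{\mathscr{G}}
\def\Hcc{\mathscr{H}}
\def\Rcc{\mathscr{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bfseries Local Limit Theorem for Complex Valued Sequences:\\ the Dispersive Case and Optimal Remainders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

We expand to any order the convolution powers of an arbitrary finitely supported complex sequence on $\Z$, with a pointwise bound on the remainder. Such expansions were known in the parabolic case. The dispersive case, which includes the Lax--Wendroff scheme, was left open by Coeuret and by Coulombel and Faye. We show that our bound has the optimal powers and the optimal constant in the exponential, and we find the exact order of the remainder in every $\ell^p$ norm. The results extend to exponentially decaying sequences. A second expansion also covers symbols of constant modulus.

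\bigskip

We write $\N=\{0,1,\ldots\}$ and $\N^*=\N\setminus\{0\}$. The unit circle is $\S^1$, the operator $D$ is $-i\,d/dx$, and square roots are principal. The letters $C,c$ denote positive constants which may change from line to line. Like the constants in $O(\cdot)$, they never depend on the time $n\in\N^*$ or on the position. We write $f\asymp g$ when $cg\le f\le Cg$.

\section{Introduction and main result}

\subsection{Context}

When $a$ is a probability distribution on $\Z$, the local limit theorem expands the convolution power $a^{*n}$ in terms of a Gaussian and its derivatives \cite[Chapter VII]{Petrov}. For complex sequences, which arise as finite difference schemes, more behaviors are possible. Thom\'ee \cite{Thomee} showed that an isolated maximum point of the modulus of the symbol has one of two types, now called parabolic and dispersive, and that dispersive points make $a^{*n}$ unbounded in $\ell^1(\Z)$. The growth was determined by Hedstrom \cite{Hed66} and Girard \cite{Girard}. Randles and Saloff-Coste \cite{RS} identified the leading term of $a^{*n}$ for both types.

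Coeuret \cite{Coeuret} obtained an expansion to any order with a generalized Gaussian remainder, for finitely supported sequences and under some conditions on the velocities. Coulombel and Faye \cite{CF} removed those conditions and allowed exponentially decaying sequences. Alves, Randles and Valdovinos \cite{ARV} extended their theorem to $\Z^d$. These three papers exclude dispersive points, and the dispersive case is stated as an open problem in \cite[Section 1.3]{Coeuret} and \cite[Section 2]{CF}. The closest result we know is due to Coulombel \cite{CouLW}, see also \cite[Appendix A]{CFshock}. It concerns a single point with cubic dispersion and quartic dissipation, and gives pointwise bounds together with a first approximation whose error is bounded in $\ell^1$.

This article solves the problem in general. The self-similar attractor of a dispersive point, for instance the Airy function, cannot be the basis of a uniform expansion: it has an algebraic tail and unbounded derivatives, whereas the oscillations of $a^{*n}$ are damped. We use instead the fundamental solution of an equation which keeps every term up to the first dissipative one. The idea of modelling a scheme by an equation with both dispersion and dissipation goes back to Hedstrom \cite{Hed75,CH}.

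\subsection{Hypotheses}

With the conventions of \cite{Coeuret}, the symbol of $a\in\ell^1(\Z)$ is $F(\kappa):=\sum_l a_l\kappa^l$ and the temporal Green's function is
\begin{equation}\label{Fourier}
\Gcc^n_j:=(a^{*n})_{-j}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}F(e^{i\theta})^n\,d\theta .
\end{equation}

\begin{hypo}\label{H1}
The sequence $a$ has at least two nonzero coefficients, $|a_l|\le Ce^{-c|l|}$ for all $l$, and $\max_{\S^1}|F|=1$.
\end{hypo}

\begin{hypo}\label{H2}
The function $|F|$ is not constant on $\S^1$.
\end{hypo}

\emph{Every finitely supported sequence with at least two nonzero coefficients satisfies both hypotheses after multiplication by a constant.} Indeed, the top coefficient of the trigonometric polynomial $|F|^2$ is the product of one extreme coefficient of $a$ and the conjugate of the other.

Assume Hypothesis \ref{H1}, so that $F$ is holomorphic near $\S^1$. A \emph{tangency point} is a point $\kappa\in\S^1$ with $|F(\kappa)|=1$. For small $\xi$ we then have
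\begin{equation}\label{defPhi}
F(\kappa e^{i\xi})=F(\kappa)\exp\big(-i\alpha\xi-\Phi(\xi)\big),\qquad \Phi(\xi)=\sum_{l\ge\nu}\beta_l\xi^l,\qquad \nu\ge2,\quad \beta:=\beta_\nu\ne0 .
\end{equation}
Here $\Phi\not\equiv0$ because $F$ is not a monomial. Since $|F|\le1$ on $\S^1$, the \emph{velocity} $\alpha$ is real and $\Re\Phi\ge0$ on the real axis. Under Hypothesis \ref{H2} there are finitely many tangency points, and at each of them
$$\Re\Phi(t)=b\,t^{2\mu}+O(t^{2\mu+1})\quad(t\in\R),\qquad b>0,\quad 2\mu\ge\nu .$$
If Hypothesis \ref{H2} fails, then $\Re\Phi=0$ on the real axis and we put $\mu=\infty$. The point is \emph{parabolic} if $\nu=2\mu$, in which case $\Re\beta>0$. It is \emph{dispersive} if $\nu<2\mu$, in which case $\beta\in i\R$.

We attach three more objects to a tangency point.

\medskip
$\bullet$ \textbf{Saddle points.} For $w=\pm1$, consider the solutions of
\begin{equation}\label{saddle}
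\nu\beta u^{\nu-1}=iw
\end{equation}
such that $w\Im u\ge0$. There is at least one: this is clear if $\nu=2$, and for $\nu\ge3$ the solutions of \eqref{saddle} add up to zero. Let $S_w$ be the set of those for which $|\Im u|$ is minimal. It has one or two elements, and they have the same imaginary part. We call the side $w$ \emph{oscillatory} if $S_w\subset\R$. This happens exactly when the point is dispersive and either $\nu$ is even or $w\Im\beta>0$.

\medskip
$\bullet$ \textbf{Rate.} For $v\neq0$ of sign $w$ and $u\in S_w$, we set
$$I^0(v):=\frac{\nu-1}{\nu}\,|\Im u|\,|v|^{\frac{\nu}{\nu-1}},\qquad
I(v):=\begin{cases} b\left(\dfrac{|v|}{\nu|\beta|}\right)^{\frac{2\mu}{\nu-1}}&\text{if $w$ is oscillatory and }\mu<\infty,\\[2mm] I^0(v)&\text{otherwise,}\end{cases}$$
and $I(0)=I^0(0)=0$.

\medskip
$\bullet$ \textbf{Frequency scale.} For $n\in\N^*$ and $x\in\R$, we always write
$$v:=\frac xn,\qquad \rho:=\max\left(n^{-\frac1\nu},|v|^{\frac1{\nu-1}}\right),\qquad \lambda:=n\rho^\nu\ge1 .$$
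Thus $\lambda=1$ exactly when $|x|\le n^{1/\nu}$.

\subsection{Main results and comparison to previous results}

For $N\ge\nu$, let $P^N(\xi):=\sum_{l=\nu}^N\beta_l\xi^l$ and define the polynomials $q^N_m$ by
\begin{equation}\label{defq}
\exp\Big(-y\sum_{l\ge1}\beta_{N+l}\,\xi^l\Big)=\sum_{m\ge0}q^N_m(y)\,\xi^m .
\end{equation}
We have $q^N_0=1$. For $m\ge1$, the degree of $q^N_m$ is at most $m$ and $q^N_m(y)=-\beta_{N+m}y+O(y^2)$. Under Hypothesis \ref{H2} we write $P:=P^{2\mu}$ and $q_m:=q_m^{2\mu}$. Note that $\Re P(t)=bt^{2\mu}$ for all real $t$. The attractor and its corrections are
$$\Hcc(n,x):=\frac1{2\pi}\int_\R e^{ix\xi-nP(\xi)}\,d\xi,\qquad T_m(n,x):=D^mq_m(nD^{2\mu})\,\Hcc(n,x).$$

Let $\kappa_1,\ldots,\kappa_K$ be the tangency points and $z_k:=F(\kappa_k)$. An index $k$ marks the objects attached to $\kappa_k$, and is omitted when only one point is involved. Given $s_1,\ldots,s_K\in\N$, the remainder is
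$$\Rcc^n_j:=\Gcc^n_j-\sum_{k=1}^K\ \sum_{0\le m<s_k}z_k^n\,\kappa_k^j\,T_{k,m}(n,j-n\alpha_k).$$
We put $\omega_0:=1$ and $\omega_s:=n\rho^{2\mu+s}$ for $s\ge1$. We also put $\chi:=\frac{2\mu}{2\mu-1}$ if $a$ is finitely supported, and $\chi:=1$ otherwise.

\begin{theorem}\label{thMain}
Let $a$ satisfy Hypotheses \ref{H1} and \ref{H2}. For all $s_1,\ldots,s_K\in\N$ and $\varepsilon\in]0,1[$, there exist $\delta,C,c>0$ such that
\begin{equation}\label{main}
\forall n\in\N^*,\ \forall j\in\Z,\qquad |\Rcc^n_j|\le C\sum_{k=1}^KE_k(n,j-n\alpha_k),
\end{equation}
where, with the data of $\kappa_k$ and $s=s_k$,
$$E_k(n,x):=\begin{cases}\dfrac{\omega_s}{\sqrt{n\rho^{\nu-2}}}\,\exp\big(-(1-\varepsilon)\,n\,I(v)\big)&\text{if }|v|\le\delta,\\[3mm] \exp\big(-c\,n\,|v|^{\chi}\big)&\text{if }|v|>\delta.\end{cases}$$
\end{theorem}

To state the optimality of this estimate, we define for $p\in[1,\infty]$
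$$\sigma_k(p):=\frac{2s_k+1}{4\mu_k}+\Big(\frac12-\frac1p\Big)\Big(1-\frac{\nu_k-1}{2\mu_k}\Big).$$

\begin{theorem}\label{thOpt}
Let $a$ satisfy Hypotheses \ref{H1} and \ref{H2}.

\textup{(i)} If all $s_k\ge1$, then $\|\Rcc^n\|_{\ell^p}\le C\sum_kn^{-\sigma_k(p)}$ for every $p\in[1,\infty]$. For each $k$ such that $q_{k,s_k}\neq0$, we also have $\|\Rcc^n\|_{\ell^p}\ge c\,n^{-\sigma_k(p)}$ for large $n$.

\textup{(ii)} Let $k$ be such that $\alpha_l\ne\alpha_k$ for $l\neq k$, and let $s=s_k$. Suppose that $s=0$ or $\beta_{2\mu+s}\ne0$. For every $\varepsilon>0$ there exist $B,c>0$ with the following property. If $n\geq B$ and $x=j-n\alpha_k$ satisfies
$$n\rho^\nu\ge B\qquad\text{and}\qquad n\rho^{2\mu}\in\big]0,B^{-1}\big]\cup\big[B,n^{\frac1{2\mu(s+2)}}\big],$$
then
$$\max_{0\le h\le B/\rho}|\Rcc^n_{j+h}|\ge c\,\frac{\omega_s}{\sqrt{n\rho^{\nu-2}}}\,\exp\big(-(1+\varepsilon)\,n\,I(v)\big).$$
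\end{theorem}

The maximum over a few wavelengths in (ii) accounts for the oscillations of the remainder. If $q_{k,s_k}=0$, then replacing $s_k$ by $s_k+1$ does not change $\Rcc^n$, so the condition in (i) is necessary for the exponent to be the right one. We now relate these statements to earlier ones.

\medskip
$\bullet$ At a parabolic point, $T_m$ is $n^{-\frac{m+1}{2\mu}}$ times a fixed function of $X=x/n^{\frac1{2\mu}}$. Moreover $E_k\le Cn^{-\frac{s+1}{2\mu}}\exp(-c|X|^{\frac{2\mu}{2\mu-1}})$, for all $x$ if $a$ is finitely supported and for bounded $v$ in general. Theorem \ref{thMain} therefore contains \cite[Theorem 1]{Coeuret} and \cite[Theorem 1]{CF}. Near the axes $j=n\alpha_k$, it replaces their unspecified constant $c$ by any constant smaller than the optimal one.

\medskip
$\bullet$ Dispersive points of any orders $\nu<2\mu$ are allowed, in any number and together with parabolic points. The velocities may vanish or coincide. The leading term of \cite{RS}, whose error has no rate, is replaced by an expansion with an arbitrarily small error in every $\ell^p$.

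\medskip
$\bullet$ By Young's inequality, convolution with $\Rcc^n$ has norm at most $C\sum_kn^{-(2s_k+\nu_k-2\mu_k)/(4\mu_k)}$ on every $\ell^p(\Z)$ when all $s_k\ge1$. This describes the large time behavior of the scheme for all bounded data, although a dispersive scheme is unstable on $\ell^\infty(\Z)$.

\medskip
$\bullet$ The hypotheses cannot be weakened in a statement of this form. Estimate \eqref{main} with $n=1$ forces $a$ to decay exponentially. If $|F|\equiv1$, then $\|\Gcc^n\|_{\ell^2}=1$, whereas a finite sum of terms such as $T_m$ tends to $0$ in $\ell^2$.

\medskip
We make no claim of optimality in the region $|v|>\delta$, and the pointwise lower bound is proved only in the range stated in (ii).

\subsection{Extending the result when the dissipation vanishes}

Two expansions with overlapping domains remain available without Hypothesis \ref{H2}. At a tangency point, set
$$\vartheta_\pm:=-\frac{\arg((\pm1)^\nu\beta)}{\nu}\in\Big[-\frac\pi{2\nu},\frac\pi{2\nu}\Big],\qquad e_\pm:=\pm e^{i\vartheta_\pm},\qquad H^\beta_\nu(X):=\frac1{2\pi}\int_{\infty e_-}^{\infty e_+}e^{iXu-\beta u^\nu}du .$$
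We have $\beta e_\pm^\nu=|\beta|$, so the integral converges. Up to sign conventions, $H^\beta_\nu$ is the attractor of \cite{RS}.

For small $v\neq0$ of sign $w$ and for $u\in S_w$, let $\xi_u(v)$ be the solution of $\Phi'(\xi)=iv$ which is equivalent to $|v|^{\frac1{\nu-1}}u$ as $v\to0$. We set
\begin{equation}\label{defLambda}
\Lambda_u(v):=\Phi(\xi_u)-iv\xi_u,\qquad \Ic_\Phi(v):=\min_{u\in S_w}\Re\Lambda_u(v),\qquad \Ic_\Phi(0):=0,
\end{equation}
and we define a holomorphic germ $\Xi_u$ by
\begin{equation}\label{defXi}
\Phi(\Xi_u(t))-iv\,\Xi_u(t)=\Lambda_u(v)+\frac{t^2}2,\qquad \Xi_u(0)=\xi_u,\qquad \Xi_u'(0)=\Phi''(\xi_u)^{-1/2}.
\end{equation}
These objects are constructed in Section \ref{secSaddle}.

\begin{theorem}\label{thAll}
Let $a$ satisfy Hypothesis \ref{H1} and let $\alpha\in\R$. The set $\Theta_\alpha$ of tangency points with velocity $\alpha$ is finite, possibly empty. There exist $\delta,c>0$ and functions $J_\kappa$ such that, whenever $x=j-n\alpha$ satisfies $|x|\le\delta n$,
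\begin{equation}\label{decomp}
\Gcc^n_j=\sum_{\kappa\in\Theta_\alpha}F(\kappa)^n\kappa^j\,J_\kappa(n,x)+O(e^{-cn}).
\end{equation}
For $|x|\le\delta n$ and every $s\in\N^*$, the function $J=J_\kappa$ has the following expansions.

\textup{(i)} If $|x|\le n^{\frac2{\nu+1}}$, then
$$J(n,x)=\sum_{m=0}^{s-1}\frac1{n^{\frac{m+1}\nu}}\Big(D^mq^\nu_m(D^\nu)H_\nu^\beta\Big)\Big(\frac x{n^{1/\nu}}\Big)+O\left(\frac{(n\rho^{\nu+1})^s}{\sqrt{n\rho^{\nu-2}}}\,e^{-nI^0(v)}\right).$$

\textup{(ii)} If $|x|>n^{\frac1\nu}$ and $w$ is the sign of $x$, then
$$J(n,x)=\sum_{u\in S_w}\frac{e^{-n\Lambda_u(v)}}{\sqrt{2\pi n}}\sum_{m=0}^{s-1}\frac{\Xi_u^{(2m+1)}(0)}{m!\,(2n)^m}+O\left(\frac{(n\rho^{\nu})^{-s}}{\sqrt{n\rho^{\nu-2}}}\,e^{-n\Ic_\Phi(v)}\right).$$
\end{theorem}

Use (i) for $|x|\le n^{\frac3{2\nu+1}}$ and (ii) beyond. The small parameter, $n\rho^{\nu+1}$ or $(n\rho^\nu)^{-1}$, is then at most $n^{-\frac1{2\nu+1}}$. Finitely many $\alpha$ cover any bounded range of $j/n$, and $\Gcc^n_j$ is exponentially small for large $|j|/n$. Theorem \ref{thAll} thus describes $\Gcc^n_j$ up to any negative power of $n$, uniformly in $j$, for every exponentially decaying sequence.

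Part (i) is the expansion in self-similar attractors suggested in \cite{Coeuret}, in the region where it makes sense. Part (ii) is a complex analogue of Richter's local theorem for large deviations \cite{Richter}. For Blaschke products, related results are in \cite{BFZ1,BFZ2}.

\subsection{Plan of the paper}

The proofs use the method of steepest descent \cite{Olver}. It has long been applied to difference schemes, see for instance \cite{Hed75,Serd,CouLW}, and its general form for coalescing saddle points is due to Ursell \cite{Ursell}. What we need is one estimate which holds for both types of points, is uniform as the saddle points merge, and tolerates amplitudes that grow exponentially with $n$. It is proved in Section \ref{secLocal}. Section \ref{secGreen} deduces Theorem \ref{thMain}, and Section \ref{secClosing} proves Theorems \ref{thAll} and \ref{thOpt}. Section \ref{secEx} gives examples. Two elementary lemmas are proved in the appendix.

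\section{Local integrals}\label{secLocal}

In this section a tangency point is fixed. We will use the identity
\begin{equation}\label{cos}
\Re\big(\beta(\pm Re^{i\vartheta})^\nu\big)=|\beta|R^\nu\cos\big(\nu(\vartheta-\vartheta_\pm)\big),\qquad R>0 .
\end{equation}

\subsection{Choice of the integration path}

Fix $w=\pm1$ and let $f(u):=\beta u^\nu-iwu$. At a point $u\in S_w$ we have $f'(u)=0$ and
\begin{equation}\label{model}
\Re f(u)=f_*:=\frac{\nu-1}\nu|\Im u|,\qquad f''(u)=\frac{(\nu-1)iw}u\neq0,\qquad \Re f''(u)=(\nu-1)\frac{|\Im u|}{|u|^2}\ge0 .
\end{equation}

\begin{lemma}\label{lemPath}
For every $R>0$, there are $R_\pm\ge R$ and a piecewise smooth path from $R_-e_-$ to $R_+e_+$ with the following properties. It passes exactly once through each $u\in S_w$. It is smooth there, with a tangent vector $\tau$ such that $|\arg\tau|<\pi/4$ and $\Re(f''(u)\tau^2)>0$. At all its other points, $\Re f>f_*$.
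\end{lemma}

\begin{proof}
The path is a graph $t\mapsto t+ih(t)$, $|t|\le T$, with $T\geq R$ large, completed at each end by a circular arc centered at $0$.

\emph{The graph on a non-oscillatory side.} As in \cite{BD} for the polyharmonic heat kernel, we take a horizontal line. Let $h$ be the constant $h_0=\Im u$, $u\in S_w$, so that $wh_0>0$. The polynomial
$$\phi(t):=\Re f(t+ih_0)=\Re\big(\beta(t+ih_0)^\nu\big)+|h_0|$$
has leading term $(\Re\beta)t^\nu$ in the parabolic case. In the dispersive case its leading term is $-\nu h_0(\Im\beta)t^{\nu-1}$, where $\nu$ is odd and $h_0\Im\beta<0$. In both cases $\phi\to+\infty$ as $|t|\to\infty$.

Let $t$ be a critical point of $\phi$ and $\zeta:=t+ih_0$. Then $\beta\zeta^{\nu-1}=\pm iw|\beta||\zeta|^{\nu-1}$, and therefore
$$\phi(t)=|h_0|\big(1\mp|\beta||\zeta|^{\nu-1}\big).$$
With the lower sign, $\phi(t)>f_*$. With the upper sign, $\zeta=\ell u'$, where $\ell>0$ and $u'$ is a solution of \eqref{saddle} with $w\Im u'>0$. The definition of $S_w$ gives $\ell\le1$. Hence $\phi(t)=|h_0|(1-\ell^{\nu-1}/\nu)\ge f_*$, with equality only if $\zeta\in S_w$. So $\Re f>f_*$ on the line except on $S_w$, where \eqref{model} shows that $\tau=1$ is suitable.

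\emph{The graph on an oscillatory side.} Here $f_*=0$. The real polynomial $g(t):=w-\nu(\Im\beta)t^{\nu-1}$ satisfies $f'=-ig$. Its real zeros are simple and form the set $S_w$. We take $h=\eta g$, where $\eta>0$ is small depending on $T$. Since $f$ is imaginary on $\R$,
$$\Re f(t+i\eta g(t))=\eta g(t)^2+O(\eta^2g(t)^2)\ge\frac\eta2\,g(t)^2,\qquad|t|\le T .$$
This gives the required properties, because $\Re(f''(u)\tau^2)$ is the second derivative of the left side at $t=u$.

\emph{The arcs.} Write the endpoints of the graph as $\pm R_\pm e^{i\vartheta^0_\pm}$. The angles $\vartheta^0_\pm$ are as small as we wish. We join these endpoints to $R_\pm e_\pm$ by the points $\zeta=\pm R_\pm e^{i\vartheta}$, with $\vartheta$ between $\vartheta_\pm^0$ and $\vartheta_\pm$.

In the parabolic case $|\vartheta_\pm|<\frac\pi{2\nu}$, so \eqref{cos} gives $\Re f(\zeta)\ge cR_\pm^\nu-R_\pm>f_*$ for large $T$.

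In the dispersive case $|\vartheta_\pm|=\frac\pi{2\nu}$. For both choices of $h$ we have $(\Im\beta)t^{\nu-1}h(t)<0$ at $t=\pm T$. Thus $\Re(\beta\zeta^\nu)>0$ at the endpoints of the graph, and \eqref{cos} shows that $\vartheta^0_\pm$ has the sign of $\vartheta_\pm$. On the arcs we then have
$$\Re(\beta\zeta^\nu)=|\beta|R_\pm^\nu\sin(\nu|\vartheta|)\ge|\beta|R_\pm^{\nu-1}|\Im\zeta|\ge2|\Im\zeta|$$
for large $T$. It follows that $\Re f(\zeta)\ge|\Im\zeta|\ge|h(\pm T)|>f_*$.
\end{proof}

\subsection{Saddle points of the perturbed phase}\label{secSaddle}

Let $\Psi$ be $\Phi$ or one of its Taylor polynomials $P^N$. The function
$$f_\varrho(\zeta):=\varrho^{-\nu}\Psi(\varrho\zeta)-iw\zeta$$
is holomorphic in $(\varrho,\zeta)$ for bounded $\zeta$ and small $\varrho$, and $f_0=f$. By \eqref{model}, each $u\in S_w$ continues to a nondegenerate critical point $u(\varrho)=u+O(\varrho)$ of $f_\varrho$. The holomorphic Morse lemma with a parameter provides a function $U_u$, holomorphic near $(0,0)$, such that
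\begin{equation}\label{Morse}
f_\varrho(U_u(t,\varrho))=f_\varrho(u(\varrho))+\frac{t^2}2,\qquad U_u(0,\varrho)=u(\varrho),\qquad \partial_tU_u(0,\varrho)=f_\varrho''(u(\varrho))^{-1/2}.
\end{equation}
The square root is holomorphic in $\varrho$ because $\Re f''(u)\ge0$. For $v=w\varrho^{\nu-1}$ with $\varrho>0$, the objects \eqref{defLambda}--\eqref{defXi}, with $\Psi$ in place of $\Phi$, are
\begin{equation}\label{scaling}
\xi_u=\varrho\,u(\varrho),\qquad \Lambda_u=\varrho^\nu f_\varrho(u(\varrho)),\qquad \Xi_u(t)=\varrho\,U_u(\varrho^{-\nu/2}t,\varrho).
\end{equation}
In particular $\Ic_\Psi(v)=\varrho^\nu(f_*+O(\varrho))$, and $\Ic_\Psi=I^0$ when $\Psi=P^\nu$.

\begin{lemma}\label{lemRate}
Under Hypothesis \ref{H2}, we have $\Ic_P(v)=I(v)\big(1+O(|v|^{\frac1{\nu-1}})\big)$ as $v\to0$.
\end{lemma}

\begin{proof}
On a non-oscillatory side $f_*>0$ and $I(v)=f_*\varrho^\nu$, so there is nothing more to prove. On an oscillatory side, write $P(\xi)=i\psi(\xi)+b\xi^{2\mu}$, where $\psi$ has real coefficients. For $u\in S_w$, the real implicit function theorem gives a real $t=u+O(\varrho)$ such that $\psi'(\varrho t)=v$. Then $f_\varrho'(t)=O(\varrho^{2\mu-\nu})$. By nondegeneracy, $u(\varrho)-t=O(\varrho^{2\mu-\nu})$ and $f_\varrho(u(\varrho))-f_\varrho(t)=O(\varrho^{4\mu-2\nu})$. Since $4\mu-\nu\ge2\mu+1$, we obtain
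$$\Re\Lambda_u=b(\varrho t)^{2\mu}+O(\varrho^{4\mu-\nu})=b|u|^{2\mu}\varrho^{2\mu}(1+O(\varrho)).$$
We conclude with $|u|^{\nu-1}=(\nu|\beta|)^{-1}$.
\end{proof}

\subsection{The main estimate}

Let $r>0$ be so small that $\Psi$ is holomorphic near the disk $|\xi|\le r$ and
\begin{equation}\label{small}
|\Psi(\xi)-\beta\xi^\nu|\le\tfrac14|\beta||\xi|^\nu\qquad\text{for }|\xi|\le r .
\end{equation}
For $g$ holomorphic near that disk, we set
$$\langle g\rangle_\Psi:=\frac1{2\pi}\int_{re_-}^{re_+}g(\xi)\,e^{ix\xi-n\Psi(\xi)}\,d\xi,\qquad \Ac_\Psi(n,x):=\frac{e^{-n\Ic_\Psi(v)}}{\sqrt{n\rho^{\nu-2}}}=\frac{\rho}{\sqrt\lambda}\,e^{-n\Ic_\Psi(v)} .$$
The integral is taken along any path in the disk.

\begin{lemma}\label{lemKey}
Let $N\ge\nu$ and $A\ge0$ satisfy $Ar^{N+1-\nu}\le|\beta|/4$. There exists $\delta>0$ such that the following holds for $|v|\le\delta$ and $d\in\N$.

\textup{(a)} Suppose that $|g(\xi)|\le Q(|\xi|)\,e^{An|\xi|^{N+1}}$ on the disk, where $Q$ is a polynomial of degree at most $d$ with nonnegative coefficients. Then
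$$|\langle g\rangle_\Psi|\le C\,Q(\rho)\,e^{CAn\rho^{N+1}}\Ac_\Psi ,$$
where $C$ depends on $d$ but not on $g$ or $Q$.

\textup{(b)} If $\lambda>1$, $w$ is the sign of $x$ and $s\in\N^*$, then
$$\langle\xi^d\rangle_\Psi=\sum_{u\in S_w}\frac{e^{-n\Lambda_u}}{\sqrt{2\pi n}}\sum_{m=0}^{s-1}\frac{(\Xi_u^d\,\Xi_u')^{(2m)}(0)}{m!\,(2n)^m}+O\big(\rho^d\lambda^{-s}\Ac_\Psi\big).$$
\end{lemma}

\begin{proof}
We have $|x|\rho\le\lambda$ and $Q(\rho t)\le(1+t)^dQ(\rho)$. On the rays $\xi=\rho te_\pm$, $0\le\rho t\le r$, inequality \eqref{small} and the condition on $A$ give
\begin{equation}\label{rays}
\big|g(\xi)e^{ix\xi-n\Psi(\xi)}\big|\le Q(\rho)(1+t)^d\exp\Big(-\lambda\big(\tfrac12|\beta|t^\nu-t\big)\Big).
\end{equation}
If $\lambda=1$, we integrate along the two rays and get $|\langle g\rangle_\Psi|\le C\rho Q(\rho)$. This proves (a) in that case, because $n|\Ic_\Psi(v)|\le Cn|v|^{\frac\nu{\nu-1}}\le C$.

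Now let $\lambda>1$. Then $v=w\rho^{\nu-1}$, the scale $\rho$ is small with $\delta$, and $ix\xi-n\Psi(\xi)=-\lambda f_\rho(\xi/\rho)$. Choose $R$ such that $\frac12|\beta|t^\nu-t\ge f_*+1+t$ for $t\ge R$, and take the path of Lemma \ref{lemPath}.

Near $u\in S_w$ we use the coordinate $t$ defined by $\zeta=U_u(t,0)$, in which $\Re f=f_*+\Re(t^2)/2$. In this coordinate the tangent vector of the path is $\tau f''(u)^{1/2}$. Its square has positive real part, and its argument lies in $]-\frac\pi2,\frac\pi2[$ by \eqref{model}. Its argument therefore lies in $]-\frac\pi4,\frac\pi4[$. So the path arrives at $0$ inside the sector $|\arg(-t)|<\pi/4$ and leaves inside the sector $|\arg t|<\pi/4$. These sectors are convex. We can thus modify the path so that it contains the arcs $U_u([-t_0,t_0],0)$, for some $t_0>0$, and so that $\Re f\ge f_*+3c_0$ on the remaining compact part, for some $c_0\in]0,\frac12]$.

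We next replace these arcs by $U_u([-t_0,t_0],\rho)$ and reconnect them by segments of length $O(\rho)$. For small $\delta$, we have $\Re f_\rho\ge f_*+2c_0$ on the path outside the new arcs, and $n\Ic_\Psi(v)\le\lambda(f_*+c_0)$. Finally we dilate the path by $\rho$ and extend it along the rays up to $re_\pm$. The dilated path has length $O(\rho)$ and lies in $|\xi|\le C\rho\le r$, where $|g|\le CQ(\rho)e^{CAn\rho^{N+1}}$. Using \eqref{rays} on the rays and \eqref{Morse} on the arcs, we obtain
\begin{multline*}
\langle g\rangle_\Psi=\frac\rho{2\pi}\sum_{u\in S_w}e^{-n\Lambda_u}\int_{-t_0}^{t_0}g\big(\rho U_u(t,\rho)\big)\,\partial_tU_u(t,\rho)\,e^{-\lambda t^2/2}\,dt\\
+O\Big(\rho\,Q(\rho)\,e^{CAn\rho^{N+1}}e^{-n\Ic_\Psi(v)-c_0\lambda}\Big).
\end{multline*}
Part (a) follows by bounding the Gaussian integrals by $C\lambda^{-1/2}$ times the supremum of $|g|$.

For (b), take $g=\xi^d$ and $A=0$. Expand $U_u^d\,\partial_tU_u$ in powers of $t$, with a remainder $O(t^{2s})$ which is uniform in $\rho$. The odd powers integrate to zero, and
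$$\int_{-t_0}^{t_0}t^{2m}e^{-\lambda t^2/2}dt=\sqrt{\frac{2\pi}\lambda}\,\frac{(2m)!}{m!\,(2\lambda)^m}+O(e^{-c\lambda}).$$
The scaling \eqref{scaling} puts the result in the stated form.
\end{proof}

\section{Temporal Green's function}\label{secGreen}

\subsection{Reduction to local integrals}

For a tangency point $\kappa$ we define
$$J_\kappa(n,x):=\langle1\rangle_\Phi .$$
The next lemma, proved in the appendix, allows us to move the endpoints of such integrals.

\begin{lemma}\label{lemArc}
Let $\Psi$ be $\Phi$ or $P^N$. For every small enough $r$, the set of $\vartheta$ such that $|\vartheta-\vartheta_\pm|\le\frac{3\pi}{4\nu}$ and $\Re\Psi(\pm re^{i\vartheta})>0$ is an interval containing $\vartheta_\pm$.
\end{lemma}

\begin{lemma}\label{lemLoc}
Assume Hypothesis \ref{H1} and let $\alpha\in\R$. The set $\Theta_\alpha$ is finite. For every small enough $r$, there exist $\delta,c>0$ such that \eqref{decomp} holds for $|x|\le\delta n$.
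\end{lemma}

\begin{proof}
Let $W(\theta):=e^{i\alpha\theta}F(e^{i\theta})$, so that the integrand of \eqref{Fourier} is $e^{ix\theta}W(\theta)^n$. The function $|W|^2$ is real analytic and $2\pi$-periodic in a strip around $\R$. For real $t$, set $h(t):=-\partial_{t'}|W(t+it')|^2\big|_{t'=0}$. If $e^{it}$ is a tangency point with velocity $\alpha'$, then \eqref{defPhi} gives $h(t)=2(\alpha-\alpha')$. Thus $\Theta_\alpha$ is the set of common zeros of the real analytic functions $1-|F|^2$ and $h$. These do not both vanish identically, since $F$ is not a monomial. Hence $\Theta_\alpha$ is finite.

For small $\eta>0$, Taylor's formula gives
$$|W(t+i\eta h(t))|^2\le|F(e^{it})|^2-\frac\eta2\,h(t)^2 .$$
So $|W|<1$ on the curve $t+i\eta h(t)$, except at the real points $\theta_\kappa$ such that $e^{i\theta_\kappa}=\kappa\in\Theta_\alpha$. We also choose $\eta$ so that the slope of the curve is at most $\tan\frac\pi{4\nu}$, for the order $\nu$ of every point of $\Theta_\alpha$. By Cauchy's theorem, we may integrate over one period of this curve in \eqref{Fourier}.

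Put $\xi=\theta-\theta_\kappa$. The curve meets the circle $|\xi|=r$ at two points $\pm re^{i\vartheta}$ with $|\vartheta|\le\frac\pi{4\nu}$, and $\Re\Phi>0$ at both, because $|W|=e^{-\Re\Phi}$. By Lemma \ref{lemArc}, they are joined to $re_\pm$ by arcs on which $|W|<1$. We replace the part of the curve inside the disk by these two arcs and a path from $re_-$ to $re_+$. This last path contributes $F(\kappa)^n\kappa^jJ_\kappa(n,x)$. The rest of the contour is a fixed compact set, on which $|W|\le e^{-2c}$ and $|e^{ix\theta}|\le e^{C\delta n}$. It contributes $O(e^{-cn})$ if $\delta$ is small.
\end{proof}

\subsection{Estimates far from the axes $j=n\alpha_k$}

\begin{lemma}\label{lemFar}
Assume Hypotheses \ref{H1} and \ref{H2}. For all $\delta>0$ and $m\in\N$, there exist $C,c>0$ such that for every $k$:

\textup{(a)} $|T_{k,m}(n,x)|\le C\exp\big(-cn|v|^{\frac{2\mu_k}{2\mu_k-1}}\big)$ if $|v|\ge\delta$;

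\textup{(b)} $|\Gcc^n_j|\le C\exp\big(-cn|j/n-\alpha_k|^{\chi_k}\big)$ if $|j/n-\alpha_l|\ge\delta$ for all $l$.
\end{lemma}

\begin{proof}
(a) Put $\varpi:=\frac{2\mu}{2\mu-1}\in]1,2]$. Since $P'(0)=0$, for real $t$ and $\eta$ we have
$$|P(t+i\eta)-P(t)|\le C|\eta|\big(|t|+|\eta|+|t|^{2\mu-1}+|\eta|^{2\mu-1}\big).$$
Young's inequality then gives $\Re P(t+i\eta)\ge\frac b2t^{2\mu}-C(|\eta|^\varpi+|\eta|^{2\mu})$. In the formula
\begin{equation}\label{Tm}
T_m(n,x)=\frac1{2\pi}\int_\R\xi^mq_m(n\xi^{2\mu})\,e^{ix\xi-nP(\xi)}\,d\xi ,
\end{equation}
we move the path to $\R+i\eta$, where $\eta=\eta_0\operatorname{sgn}(v)|v|^{\frac1{2\mu-1}}$ and $0<\eta_0\le1$. For $|v|\ge\delta$, the exponential factor is bounded by
$$\exp\Big(-\frac{nb}2t^{2\mu}-n|v|^\varpi\big(\eta_0-C\eta_0^\varpi\big)\Big),$$
where $C$ depends on $\delta$ but not on $\eta_0$. We fix $\eta_0$ small. The polynomial factors in $n$ and $|v|$ are absorbed by the exponential.

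(b) Moving the path in \eqref{Fourier} to $\Im\theta=\pm\eta$ gives $|\Gcc_j^n|\le C^ne^{-\eta|j|}$ for a fixed small $\eta$. Hence, for $L$ large and $|j|>Ln$, we have $|\Gcc^n_j|\le e^{-c|j|}$, and $\Gcc^n_j=0$ if $a$ is finitely supported. This proves (b) for $|j|>Ln$. The remaining values of $j/n$ lie in a compact set of numbers $\alpha$ for which $\Theta_\alpha$ is empty. Lemma \ref{lemLoc} and a finite covering give $\Gcc^n_j=O(e^{-cn})$ there.
\end{proof}

\subsection{Estimates close to the axes $j=n\alpha_k$}

The following lemma is a variant of \cite[Lemma 3]{CF} and is proved in the appendix. It keeps a factor $n|\xi|^N$, which can be small at a dispersive point and is needed for a sharp bound.

\begin{lemma}\label{lemTaylor}
Let $N\ge\nu$. There exist $A,r_0>0$ such that, for $|\xi|\le r_0$, the functions
$$g^N_s(\xi):=e^{-n(\Phi(\xi)-P^N(\xi))}-\sum_{0\le m<s}\xi^mq^N_m(n\xi^N)$$
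satisfy $|g^N_0(\xi)|\le e^{An|\xi|^{N+1}}$ and, for each $s\geq1$,
$$|g^N_s(\xi)|\le C_s\,n|\xi|^{N+s}\big(1+n|\xi|^N\big)^{s-1}e^{An|\xi|^{N+1}} .$$
\end{lemma}

We now fix $r$ so small that Lemmas \ref{lemKey}, \ref{lemArc}, \ref{lemLoc} and \ref{lemTaylor} apply at the finitely many tangency points under consideration. We require this for $N=\nu$, for $N=2\mu$ when $\mu<\infty$, and for the phases $\Phi$ and $P^N$. Lemma \ref{lemKey}(a), applied to $\Psi=P^N$ and $g=g^N_s$, gives for $|v|\le\delta$ and $s\ge1$
\begin{equation}\label{general}
\Big|J(n,x)-\sum_{m<s}\big\langle\xi^mq^N_m(n\xi^N)\big\rangle_{P^N}\Big|\le C\,n\rho^{N+s}(1+n\rho^N)^{s-1}\,e^{Cn\rho^{N+1}}\Ac_{P^N}.
\end{equation}
For $s=0$, the same bound holds without the factor $n\rho^{N+s}(1+n\rho^N)^{s-1}$.

\begin{lemma}\label{lemNear}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $s\in\N$ and $\varepsilon\in]0,1[$. There exist $\delta,C,c>0$ such that, for $|v|\le\delta$ and $m\le s$,
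\begin{equation}\label{cut}
T_m(n,x)=\big\langle\xi^mq_m(n\xi^{2\mu})\big\rangle_P+O(e^{-cn}),
\end{equation}
and
\begin{equation}\label{near}
\Big|J(n,x)-\sum_{m<s}T_m(n,x)\Big|+|T_s(n,x)|\le C\,\frac{\omega_s}{\sqrt{n\rho^{\nu-2}}}\,e^{-(1-\varepsilon)nI(v)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Re P(t)=bt^{2\mu}$, the region $|\xi|\ge r$ contributes $O(e^{-cn})$ to \eqref{Tm}. By Lemma \ref{lemArc}, the points $\pm r$ are joined to $re_\pm$ by arcs on which $\Re P>0$. These arcs also contribute $O(e^{-cn})$ if $\delta$ is small. This proves \eqref{cut}.

We have $n^{-1/\nu}\le\rho\le1$, and $I(v)\to0$ as $v\to0$. After reducing $\delta$, the errors $O(e^{-cn})$ are therefore bounded by the right side of \eqref{near}. Put $y:=n\rho^{2\mu}$. By \eqref{general} with $N=2\mu$, and by Lemma \ref{lemKey}(a) for $T_s$, it remains to show that
$$(1+y)^{s}\exp\big(Cy\rho-n\Ic_P(v)\big)\le Ce^{-(1-\varepsilon)nI(v)} .$$
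If $\lambda=1$, then $y$, $n\Ic_P(v)$ and $nI(v)$ are bounded, and the inequality is clear. If $\lambda>1$, then $\rho=|v|^{\frac1{\nu-1}}\le\delta^{\frac1{\nu-1}}$. On either type of side we have $y\le CnI(v)$, because $\nu\le2\mu$. By Lemma \ref{lemRate}, the left side is at most
$$C\big(1+nI(v)\big)^s\exp\Big(-\big(1-C\delta^{\frac1{\nu-1}}\big)nI(v)\Big).$$
It suffices to choose $\delta$ such that $C\delta^{\frac1{\nu-1}}\le\varepsilon/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thMain}}

Choose $\delta$ so small that Lemma \ref{lemLoc} applies to every $\alpha_k$, that Lemma \ref{lemNear} applies to every $\kappa_k$, and that the intervals $[\alpha_k-\delta,\alpha_k+\delta]$ are equal or disjoint. As in the last proof, we may also arrange that the error in \eqref{decomp} is $O(E_k)$ when $|j/n-\alpha_k|\le\delta$. The constant $c$ in $E_k$ is then provided by Lemma \ref{lemFar}, and is reduced if necessary when $\chi=1$.

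If $j/n$ lies in none of these intervals, Lemma \ref{lemFar} bounds $\Gcc^n_j$ and each term of the expansion separately.

Suppose that $|j/n-\alpha|\le\delta$, where $\alpha$ is one of the velocities. By Lemma \ref{lemLoc},
\begin{multline}\label{split}
\Rcc^n_j=\sum_{k:\,\alpha_k=\alpha}z_k^n\kappa_k^j\Big(J_{\kappa_k}-\sum_{m<s_k}T_{k,m}\Big)(n,j-n\alpha)\\
-\sum_{k:\,\alpha_k\ne\alpha}\ \sum_{m<s_k}z_k^n\kappa_k^j\,T_{k,m}(n,j-n\alpha_k)+O(e^{-cn}).
\end{multline}
Lemma \ref{lemNear} bounds the first sum and Lemma \ref{lemFar}(a) bounds the second. This proves \eqref{main}.\qed

\section{Closing arguments: proofs of Theorems \ref{thAll} and \ref{thOpt}}\label{secClosing}

\subsection{Proof of Theorem \ref{thAll}}

The decomposition \eqref{decomp} is Lemma \ref{lemLoc}. Part (ii) is Lemma \ref{lemKey}(b) with $\Psi=\Phi$ and $d=0$.

For (i), the condition $|x|\le n^{\frac2{\nu+1}}$ means that $n\rho^{\nu+1}\le1$. Take $N=\nu$ in \eqref{general}. Since $\lambda\ge1$ and $\Ic_{P^\nu}=I^0$, its right side has the size stated in (i). We may assume that $\delta\le\frac12|\beta|r^{\nu-1}$. Extending the integrals $\langle\xi^mq^\nu_m(n\xi^\nu)\rangle_{P^\nu}$ to infinity along the rays $\R_+e_\pm$ then costs $O(e^{-cn})$. This is negligible, because $nI^0(v)\le Cn^{\frac1{\nu+1}}$. The change of variable $\xi=n^{-1/\nu}u$ gives the terms of the expansion.\qed

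\subsection{Proof of Theorem \ref{thOpt}(i)}

Fix $k$, write $s=s_k\ge1$, and put
$$\rho_n:=n^{-\frac1{2\mu}},\qquad \ell_n:=n\rho_n^{\nu-1}\ge1,\qquad M_n:=\rho_n^s\,(n\rho_n^{\nu-2})^{-1/2}.$$
Then $M_n\ell_n^{1/p}=n^{-\sigma_k(p)}$. For $|v|\le\delta$ we have
$$\frac\rho{\rho_n}\le1+\Big|\frac x{\ell_n}\Big|^{\frac1{\nu-1}},\qquad nI(v)\ge c\,\Big|\frac x{\ell_n}\Big|^{\frac{2\mu}{\nu-1}},\qquad \frac{\omega_s}{\sqrt{n\rho^{\nu-2}}}=M_n\Big(\frac\rho{\rho_n}\Big)^{2\mu+s-\frac{\nu-2}2}.$$
The last exponent is positive, so $E_k\le CM_n\exp(-c|x/\ell_n|^{\frac{2\mu}{\nu-1}})$. The region $|v|>\delta$ contributes $O(e^{-cn})$ to any $\ell^p$ norm. Hence the sequence $E_k(n,j-n\alpha_k)$ has $\ell^p$ norm $O(n^{-\sigma_k(p)})$, and the upper bound follows from Theorem \ref{thMain}.

For the lower bound we test $\Rcc^n$ against $\phi_j:=z_k^n\kappa_k^j\,T_{k,s}(n,j-n\alpha_k)$. By Lemmas \ref{lemFar}(a) and \ref{lemNear}, $|\phi_j|\le CE_k(n,j-n\alpha_k)$. Thus $\|\phi\|_{\ell^{p'}}\le Cn^{-\sigma_k(p')}$, where $p'$ is the conjugate exponent of $p$.

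Write $\widehat\phi(\theta):=\sum_j\phi_je^{-ij\theta}$ and $\kappa_k=e^{i\theta_k}$. By \eqref{Tm}, the function $\xi\mapsto\widehat\phi(\theta_k+\xi)$ is the $2\pi$-periodization of
\begin{equation}\label{hatphi}
z_k^n\,e^{-in\alpha_k\xi}\,\xi^sq_s(n\xi^{2\mu})\,e^{-nP(\xi)} .
\end{equation}
Fix a small $r'>0$. Up to a uniform error $O(e^{-cn})$, this periodization equals \eqref{hatphi} for $|\xi|\le r'$ and vanishes on the rest of the period. Therefore
$$\|\phi\|_{\ell^2}^2=\frac{n^{-\frac{2s+1}{2\mu}}}{2\pi}\int_\R|t^sq_s(t^{2\mu})|^2e^{-2bt^{2\mu}}dt+O(e^{-cn}),\qquad \|\widehat\phi\|_{L^1}\le Cn^{-\frac{s+1}{2\mu}} .$$
The Fourier series of the other terms of the expansion are described in the same way, and that of $\Gcc^n$ is $F(e^{i\theta})^n$. So $\widehat{\Rcc^n}$ is uniformly bounded. For $|\xi|\le r'$, Lemma \ref{lemTaylor} with $Ar'\le b/2$ gives
$$\big|(\widehat{\Rcc^n}-\widehat\phi\,)(\theta_k+\xi)\big|\le e^{-nb\xi^{2\mu}}\,|g^{2\mu}_{s+1}(\xi)|+Ce^{-cn}\le Cn^{-\frac{s+1}{2\mu}} .$$
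Parseval's identity now yields $\sum_j\Rcc^n_j\,\overline{\phi_j}=\|\phi\|_{\ell^2}^2+O(n^{-\frac{2s+2}{2\mu}})$. If $q_s\ne0$, the modulus of this sum is at least $c\,n^{-\frac{2s+1}{2\mu}}$ for large $n$. We conclude by H\"older's inequality, since $\sigma_k(p)+\sigma_k(p')=\frac{2s+1}{2\mu}$.\qed

\subsection{Proof of Theorem \ref{thOpt}(ii)}

In this proof, $o(1)$ denotes a quantity which tends to $0$ as $B\to\infty$, uniformly in the stated range of $(n,x)$. The other constants do not depend on $B$. Put $y:=n\rho^{2\mu}$. The bound $y\le n^{\frac1{2\mu(s+2)}}$ implies
\begin{equation}\label{range}
\rho\,(1+y)^{s+1}=o(1).
\end{equation}
Let $\bar q$ be the polynomial whose coefficients are the moduli of those of $q_s$. The assumption on $s$ gives $\rho^s\bar q(y)\ge c\,\omega_s$. Using the saddle points of the phase $P$, we define
$$Y_u(x):=\xi_u^s\,q_s(n\xi_u^{2\mu})\,\frac{e^{-n\Lambda_u(v)}}{\sqrt{2\pi nP''(\xi_u)}},\qquad Z(x):=\rho^s\,\bar q(y)\,\Ac_P(n,x).$$
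We have $|n\xi_u^{2\mu}|\asymp y$, and $y$ is either small or large. One monomial of $q_s$ therefore dominates the others, so that
\begin{equation}\label{domin}
|q_s(n\xi_u^{2\mu})|\asymp\bar q(y),\qquad \max_{u\in S_w}|Y_u(x)|\asymp Z(x).
\end{equation}

Since $n\Ic_P(v)\le Cn\rho^\nu=o(1)\,n$, every error $O(e^{-cn})$ is $o(1)Z$. By \eqref{cut} and by Lemma \ref{lemKey}(b) at first order, applied to each monomial,
$$T_s=\sum_uY_u+O(Z/\lambda)+o(1)Z .$$
Estimate \eqref{general} at order $s+1$, together with \eqref{cut} and \eqref{range}, gives $J-\sum_{m\le s}T_m=o(1)Z$. As no other tangency point has velocity $\alpha_k$, equality \eqref{split} and Lemma \ref{lemFar}(a) show that
\begin{equation}\label{equiv}
|\Rcc^n_j|=\Big|\sum_{u\in S_w}Y_u(x)\Big|+o(1)Z(x).
\end{equation}
If $S_w$ has one element, then $|\Rcc^n_j|\ge cZ(x)$ by \eqref{domin}.

Otherwise $S_w=\{u_1,u_2\}$, where $u_1-u_2$ is real and nonzero. Let $h:=\lceil\pi/(\rho|u_1-u_2|)\rceil$. Since $h/|x|=O(1/\lambda)$, passing from $x$ to $x+h$ multiplies $\rho$, $y$, $\xi_u$ and $P''(\xi_u)$ by $1+o(1)$. By \eqref{domin}, the same is true of $q_s(n\xi_u^{2\mu})$. In particular \eqref{domin} and \eqref{equiv} also hold at $x+h$. Moreover $\partial_x(n\Lambda_u)=-i\xi_u=-i\rho(u+o(1))$. Therefore
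$$Y_u(x+h)=e^{ih\rho u}\,Y_u(x)\,(1+o(1)),\qquad e^{ih\rho u_2}=-e^{ih\rho u_1}(1+o(1)),\qquad |e^{ih\rho u_1}|\asymp1 .$$
It follows that
$$|\Rcc^n_j|+|\Rcc^n_{j+h}|\ge c\,\big(|Y_{u_1}+Y_{u_2}|+|Y_{u_1}-Y_{u_2}|\big)(x)-o(1)Z(x)\ge cZ(x).$$
In both cases we conclude with $\rho^s\bar q(y)\ge c\,\omega_s$ and Lemma \ref{lemRate}, which gives $\Ic_P(v)\le(1+\varepsilon)I(v)$ for large $B$.\qed

\section{Computations on examples}\label{secEx}

\subsection{The Lax--Wendroff scheme}

For a Courant number $\alpha\in]0,1[$, the symbol is $F(e^{i\xi})=1-\alpha^2(1-\cos\xi)-i\alpha\sin\xi$. The only tangency point is $\kappa=1$. Its velocity is $\alpha$, and $\Phi(\xi)=-ic_3\xi^3+c_4\xi^4+ic_5\xi^5+O(\xi^6)$ with
$$c_3=\frac{\alpha(1-\alpha^2)}6,\qquad c_4=\frac{\alpha^2(1-\alpha^2)}8,\qquad c_5=\frac{\alpha(1-\alpha^2)(1+6\alpha^2)}{120}.$$
Thus $\nu=3$ and $\mu=2$. The attractor $\Hcc$ is the fundamental solution of $\partial_t+c_3\partial_x^3+c_4\partial_x^4$, and $T_1=-c_5\,n\,\partial_x^5\Hcc$. The rate is
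$$I(v)=\frac{c_4\,v^2}{9c_3^2}\quad(v<0),\qquad I(v)=\frac{2\,v^{3/2}}{3\sqrt{3c_3}}\quad(v>0).$$
On the oscillatory side $v<0$, we recover the damping factor of \cite{CouLW}. The leading coefficient of $q_s$ is $(-ic_5)^s/s!\ne0$. By Theorem \ref{thOpt}, for every $s\ge1$ and large $n$,
$$\|\Rcc^n\|_{\ell^\infty}\asymp n^{-\frac{2s+3}8},\qquad \|\Rcc^n\|_{\ell^1}\asymp n^{-\frac{2s-1}8}.$$
The first term alone has an $\ell^1$ error of order $n^{-1/8}$. For comparison, the approximation of \cite[Corollary 1]{CouLW} has an $\ell^1$ error $O(1)$, and $\|\Gcc^n\|_{\ell^1}\asymp n^{1/8}$ by \cite{Hed66}.

\subsection{Parabolic points with real $\beta$}

If $\nu=2\mu$ and $\beta>0$, then
$$I(v)=\frac{2\mu-1}{2\mu}\,(2\mu\beta)^{-\frac1{2\mu-1}}\,\sin\Big(\frac\pi{4\mu-2}\Big)\,|v|^{\frac{2\mu}{2\mu-1}} .$$
The optimal constant for the remainders is thus the sharp heat kernel constant of Barbatis and Davies \cite{BD}. For a random walk with variance $V$, this gives $I(v)=v^2/(2V)$.

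\section{Appendix: Proof of auxiliary results}

\subsection{Proof of Lemma \ref{lemArc}}

By \eqref{cos}, the function $\vartheta\mapsto r^{-\nu}\Re\Psi(\pm re^{i\vartheta})$ converges in $C^1$ to $|\beta|\cos(\nu(\vartheta-\vartheta_\pm))$ as $r\to0$. On the interval $|\vartheta-\vartheta_\pm|\le\frac{3\pi}{4\nu}$, the limit has exactly two zeros. They are simple and interior, and the limit is positive between them and negative outside. The same therefore holds for small $r$, with $\vartheta_\pm$ between the two zeros.\qed

\subsection{Proof of Lemma \ref{lemTaylor}}

Let $\psi(\xi):=\sum_{l\ge1}\beta_{N+l}\xi^l$. Choose $r_0$ and $A$ such that $\psi$ is holomorphic near the disk $|\xi|\le r_0$ and $|\psi(\xi)|\le A|\xi|$ there. By induction on $s\ge1$,
$$\partial_\xi^s\,e^{-y\psi(\xi)}=e^{-y\psi(\xi)}\sum_{l=1}^sy^l\,\psi_{s,l}(\xi),$$
where the functions $\psi_{s,l}$ are holomorphic and do not depend on $y$. Taylor's formula on the segment $[0,\xi]$ and \eqref{defq} give, for every complex $y$,
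$$\Big|e^{-y\psi(\xi)}-\sum_{m<s}q^N_m(y)\,\xi^m\Big|\le C_s\,|\xi|^s\,|y|\,(1+|y|)^{s-1}e^{A|y||\xi|}.$$
We take $y=n\xi^N$, for which $y\psi(\xi)=n(\Phi(\xi)-P^N(\xi))$. The bound on $g_0^N$ follows directly from $|\psi(\xi)|\le A|\xi|$.\qed

\end{document}
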